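\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\LL}{\mathcal{L}^2}
\newcommand{\md}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Large data regularity for the FENE dumbbell model of polymeric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We study the FENE dumbbell model with the full drag term and data of arbitrary size. We show that the polymer stress is dominated by the velocity gradient in every $L^p$, $2\le p\le\infty$. In two dimensions this has the following consequences. Smooth solutions are global, for all values of the parameters and without center-of-mass diffusion, as soon as the viscous term is strengthened by a logarithm raised to a power larger than one. For the unmodified model with spring constant $k>1$, every weak solution has $\nabla u\in L^p$ at positive times, for some $p>2$. If the ratio of the polymer density to the viscosity is below a threshold depending only on $k>0$, then every weak solution has a H\"older continuous velocity, strong solutions obey the Beale--Kato--Majda criterion in terms of $\nabla u$, and any amount of center-of-mass diffusion makes them global. Global smoothness for the unmodified model is not settled here.
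\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the finitely extensible nonlinear elastic (FENE) dumbbell model \cite{Bird}:
\begin{equation}\label{fene}
\left\{
\begin{array}{l}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla P=\dv\tau,\qquad \dv u=0,\\[1ex]
\partial_t\psi+(u\cdot\nabla)\psi=\dv_R[-\nabla u\,R\psi+\nabla_R\psi+\nabla\mathcal U\psi],\\[1ex]
\tau=\int_BR\otimes\nabla\mathcal U\,\psi\,dR,\qquad u|_{t=0}=u_0,\quad \psi|_{t=0}=\psi_0,\\[1ex]
(-\nabla u\,R\psi+\nabla_R\psi+\nabla\mathcal U\psi)\cdot n=0\quad\text{on }\partial B.
\end{array}\right.
\end{equation}
Here $x\in\T^d=(\mathbb R/2\pi\mathbb Z)^d$ with $d\ge2$. The unknowns are the velocity $u(t,x)$, the pressure $P$, and the distribution $\psi(t,x,R)\ge0$ of the polymer elongation $R$, which ranges over the unit ball $B\subset\mathbb R^d$. The solvent viscosity is $\nu>0$, and the spring potential is $\mathcal U(R)=-k\log(1-|R|^2)$ with $k>0$. The temperature and the maximal length have been normalized to one. The equilibrium distribution is $\psi_\infty=e^{-\mathcal U}/\int_Be^{-\mathcal U}dR$.

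We regard \eqref{fene} as the case $\gamma=\varepsilon=0$ of the family
\begin{equation}\label{gen}
\left\{
\begin{array}{l}
\partial_tu+(u\cdot\nabla)u+\nu\Lambda_\gamma u+\nabla P=\dv\tau,\qquad \dv u=0,\qquad \Lambda_\gamma=-\Delta\log^\gamma(e-\Delta),\\[1ex]
\partial_t\psi+(u\cdot\nabla)\psi-\varepsilon\Delta_x\psi=\dv_R[-\nabla u\,R\psi+\nabla_R\psi+\nabla\mathcal U\psi],
\end{array}\right.
\end{equation}
where $\gamma,\varepsilon\ge0$ and the other lines of \eqref{fene} are unchanged. The term $\varepsilon\Delta_x\psi$ is the center-of-mass diffusion. For a matrix $A$ we put $\mathcal G_Ag=\Delta_Rg+(AR-\nabla\mathcal U)\cdot\nabla_Rg$.

\begin{defi}\label{weak}
Let $T<\infty$ and let $u\in L^2(0,T;H^1)$ be divergence free. A function $\psi\ge0$ solves the Fokker--Planck equation if it is weakly continuous from $[0,T)$ into $L^1(\T^d\times B)$,
$$\int_B\psi\,dR\in L^\infty((0,T)\times\T^d),\qquad \int_B\frac{\psi}{1-|R|^2}\,dR\in L^2((0,T)\times\T^d),$$
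and, for every $g\in C^2(\overline B)$,
\begin{equation}\label{wf}
(\partial_t+u\cdot\nabla-\varepsilon\Delta_x)\int_Bg\psi\,dR=\int_B(\mathcal G_{\nabla u}g)\,\psi\,dR\qquad\text{in }\mathcal D'.
\end{equation}
For $\gamma=0$, the pair $(u,\psi)$ is a weak solution of \eqref{gen} on $(0,T)$ if, in addition, $u\in L^\infty(0,T;L^2)$ and the momentum equation holds in $\mathcal D'$.
\end{defi}

Local existence for \eqref{fene} and its variants goes back to Renardy \cite{Ren}, to Jourdain, Leli\`evre and Le Bris \cite{JLL}, and to Zhang and Zhang \cite{ZZ}. Masmoudi \cite{M08} treated all $k>0$ in $H^s$ and obtained global solutions near equilibrium. Kreml and Pokorn\'y \cite{KP} worked in $W^{1,p}$ and Luo and Yin \cite{LY} in Besov spaces; see also \cite{BCIP} for bounded domains. For large data, Masmoudi \cite{M13} constructed global weak solutions of finite free energy, and Barrett and S\"uli \cite{BS} did so for $\varepsilon>0$. Whether such solutions are regular when $d=2$ is a central open question of the theory.

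Large planar solutions are known to be smooth for simpler models. These include the co-rotational model \cite{LZZ,M08,LW}, in which the flow does not stretch the polymers, and rod models \cite{CM08,CS}, in which the stress is bounded. They also include diffusive models with infinitely extensible springs \cite{CK,La}. Criteria of Beale--Kato--Majda type \cite{BKM} are available for the Oldroyd-B system \cite{CM01,LMZ}. For \eqref{fene}, the criterion of \cite{LY} involves the full norm of $\psi$, and the energy method needs $\nabla u\in L^2_tL^\infty$. A condition which is quadratic in time also appears in the recent criterion of Peng \cite{Peng} for the FENE-P closure. We know of no large data estimate for \eqref{fene} which bounds $\nabla u$ or $\tau$ in a space better than $L^2_{t,x}$.

The difficulty is that the stress is singular at $|R|=1$. The usual weighted estimates of $\psi$ bound it by $\exp(C\int|\nabla u|^2dt)$, which is of no use for large data. Rheology suggests a much better bound, because the steady extensional viscosity of FENE dumbbells remains finite at high strain rates \cite{Bird}. We prove a version of this fact for arbitrary unsteady and rough flows:
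\begin{equation}\label{idea}
\|\tau\|_{L^p_{t,x}}\le C\,\Big\|\int_B\psi_0\,dR\Big\|_{L^\infty}\|\nabla u\|_{L^p_{t,x}}+\text{lower order terms},\qquad 2\le p\le\infty,
\end{equation}
with $C=C(d,k)$. The proof tests \eqref{wf} with a backward solution of the Bessel heat equation and applies a maximal ergodic theorem along the flow.

By \eqref{idea}, the polymers act on the fluid at worst like a bounded, rough additional viscosity. This brings in ideas from other problems: the perturbation argument of Meyers \cite{Mey}, used by Desjardins \cite{Des} for fluids with variable viscosity, and the summation of a logarithmic gain over dyadic blocks, used by Ag\'elas \cite{Ag} for MHD (see also \cite{Tao}). For the blow-up criterion we need a second estimate: the map $\nabla u\mapsto\tau$ is Lipschitz in $L^1_t$ along trajectories. We obtain it by coupling two copies of the stochastic equation of \cite{JLL}, and we use it in Lagrangian H\"older norms in the spirit of \cite{Con}.

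Section 2 fixes the notations and states the results, and Section 3 collects the tools. Section 4 contains the estimates for the linear equations, including \eqref{idea}. Section 5 recalls the local theory. Section 6 treats weak solutions, Section 7 the blow-up criterion, and Section 8 global existence.

\section{Notations and main results}
We write $y=1-|R|^2$ and
$$\rho=\int_B\psi\,dR,\qquad m_\lambda=\int_By^{-\lambda}\psi\,dR,\qquad m=m_1 .$$
Since $\nabla\mathcal U=2kR/y$, we have $|\tau|\le2km$ and $\operatorname{tr}\tau=2k(m-\rho)$. Matrices carry the Frobenius norm. By \eqref{wf} with $g=1$, the density $\rho$ never exceeds $\bar\rho=\|\rho(0)\|_{L^\infty}$, which we assume positive. The coupling parameter is
$$\kappa=\bar\rho/\nu .$$
The mean of $u$ is conserved, and a Galilean change of frame allows us to take it to be zero. The Leray projector is $\mathbb P$. The dyadic blocks $\Delta_j=\varphi(2^{-j}D)$ are the homogeneous ones of \cite{BCD}, so that $f=\sum_{j\ge-1}\Delta_jf$ if $f$ has mean zero on $\T^d$. As in \cite{M08} we set
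$$\|\phi\|_{\LL}^2=\int_B\frac{\phi^2}{\psi_\infty}dR,\qquad |\phi|_1^2=\int_B\psi_\infty\Big|\nabla_R\frac\phi{\psi_\infty}\Big|^2dR,\qquad \mathcal H^1=\{\phi\in\LL:|\phi|_1<\infty\}.$$
Fix an integer $s>\frac d2+1$. For data
\begin{equation}\label{data}
u_0\in H^s(\T^d),\quad\dv u_0=0,\qquad 0\le\psi_0\in H^s(\T^d;\LL),
\end{equation}
system \eqref{gen} has a unique maximal \emph{strong solution} (Proposition \ref{lwp}),
$$u\in C([0,T^*);H^s)\cap L^2_{loc}([0,T^*);H^{s+1}),\qquad \psi\in C([0,T^*);H^s(\LL))\cap L^2_{loc}([0,T^*);H^s(\mathcal H^1)).$$

Our first result applies to every weak solution, in particular to those of \cite{M13}.

\begin{theo}\label{thA}
Let $\gamma=0$, $\varepsilon\ge0$, and let $(u,\psi)$ be a weak solution on $(0,T)$. If $d\ge3$, assume that $u\in L^{d+2}((0,T)\times\T^d)$; for $d=2$ this is automatic. Let $0<\delta<T$.

(1) If $k>1$, there is $p=p(d,k,\nu,\bar\rho)>2$ such that $\nabla u,\tau\in L^p((\delta,T)\times\T^d)$.

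(2) For every $k>0$ there is $c_0=c_0(d,k)>0$ with the following property. If $d+2<p<\infty$ and $\kappa\le c_0/p$, then
$$\nabla u,\ \tau\in L^p((\delta,T)\times\T^d),\qquad u\in C^{\alpha/2,\alpha}_{t,x}([\delta,T]\times\T^d),\quad \alpha=1-\tfrac{d+2}p .$$
\end{theo}

\begin{theo}\label{thB}
For every $k>0$ there is $c_1=c_1(d,k)>0$ with the following property. Assume \eqref{data} and $\kappa\le c_1$, and suppose that the strong solution of \eqref{fene} has lifespan $T^*<\infty$. Then
$$\int_0^{T^*}\|\nabla u\|_{L^\infty}dt=\infty\quad\text{if }d=2,\qquad \int_0^{T^*}\big(\|\nabla u\|_{L^\infty}+\|u\|_{L^{d+2}}^{d+2}\big)dt=\infty\quad\text{if }d\ge3 .$$
\end{theo}

\begin{theo}\label{thC}
Let $d=2$, $\gamma>1$ and $\varepsilon\ge0$. For all $\nu,k>0$ and all data \eqref{data}, the strong solution of \eqref{gen} is global, and
$$\sup_{t\ge0}\|\nabla u(t)\|_{L^\infty}+\sup_{t\ge1}\|\tau(t)\|_{L^\infty}<\infty .$$
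\end{theo}

\begin{theo}\label{thD}
Let $\gamma=0$, $\varepsilon>0$, $k>0$ and $\kappa\le c_0/(d+3)$, and assume \eqref{data}. If $d=2$, the strong solution of \eqref{gen} is global. If $d\ge3$ and $T^*<\infty$, then $u\notin L^{d+2}((0,T^*)\times\T^d)$.
\end{theo}

\begin{rema}
Theorems \ref{thA}(1) and \ref{thC} contain no smallness assumption. In the other statements only the concentration is restricted. The velocity and the distance of $\psi$ from equilibrium are arbitrary, and the threshold does not depend on $\varepsilon$. With the normalization $\rho\equiv1$, the condition reads $\nu\ge\nu_0(d,k)$ in Theorems \ref{thB} and \ref{thD}.
\end{rema}

\begin{rema}
We do not prove that large smooth solutions of \eqref{fene} itself are global when $d=2$. Theorem \ref{thC} misses this by a logarithmic factor in the dissipation. Theorem \ref{thA}(2) misses the Lipschitz regularity of $u$ by $O(\kappa)$ derivatives.
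\end{rema}

\section{Preliminaries}
In Sections 3, 4 and 6 we write $I=(t_0,t_1)$ and $Q=I\times\T^d$, and $\|\cdot\|_p$ is the norm of $L^p(Q)$.

\subsection{The Stokes system}
Let $\mathcal VF(t)=\int_{t_0}^te^{\nu(t-t')\Delta}\mathbb P\dv F(t')\,dt'$.

\begin{lemm}\label{stokes}
Let $|I|\le1$.

(i) If $2\le p<\infty$, then $\|\nabla\mathcal VF\|_p\le C(d)\,p\,\nu^{-1}\|F\|_p$.

(ii) If $1<q<d+2$ and $\frac1{q^*}=\frac1q-\frac1{d+2}$, then $\|\mathcal VF\|_{q^*}\le C(d,q,\nu)\|F\|_q$.

(iii) If $d+2<p<\infty$ and $F\in L^p(Q)$, then $\mathcal VF\in C^{\alpha/2,\alpha}_{t,x}(\overline Q)$ with $\alpha=1-\frac{d+2}p$.
\end{lemm}
These facts are classical. For $\nu=1$ the Oseen tensor satisfies $|\partial_t^l\nabla^jE|\le C(|x|^2+t)^{-(d+j+2l)/2}$ for $t>0$ \cite{LR}, which gives (ii) and (iii). The operator $\nabla\mathcal V$ is bounded on $L^2$, and its kernel satisfies H\"ormander's condition for the parabolic distance. Its norm on $L^p$ is therefore $O(p)$ \cite{St}. Transference to $\T^d$ and a rescaling of time give (i).

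\begin{lemm}\label{kernel}
For $j\ge-1$, the kernel $K_j(t,\cdot)$ on $\mathbb R^d$ of $\Delta_j\nabla e^{-\nu t\Lambda_\gamma}\mathbb P\dv$ has mean zero, and
\begin{equation}\label{Kj}
|K_j(t,x)|+2^{-j}|\nabla K_j(t,x)|\le C2^{j(d+2)}e^{-c\nu4^j(j+2)^\gamma t}(1+2^j|x|)^{-d-1}.
\end{equation}
If $\partial_tv+\nu\Lambda_\gamma v=\mathbb P\dv F$ on $I$ and $0\le\beta\le\frac12$, then for $t\in I$
\begin{equation}\label{block}
\|\Delta_j\nabla v(t)\|_{L^\infty}\le C\|\Delta_j\nabla v(t_0)\|_{L^\infty}+\frac{C2^{-j\beta}}{\nu(j+2)^\gamma}\|F\|_{L^\infty(I;C^\beta)},
\end{equation}
where $C^0$ stands for $L^\infty$. The constants depend only on $d$ and $\gamma$.
\end{lemm}
\begin{proof}
On the annulus $|\xi|\simeq2^j$, the symbol of $\Lambda_\gamma$ is comparable to $4^j(j+2)^\gamma$, and its derivatives of order $l$ are $O(2^{-jl}4^j(j+2)^\gamma)$. Integration by parts in $\xi$ gives \eqref{Kj}, as in \cite[Lemma 2.4]{BCD}. It also shows that $e^{-\nu t\Lambda_\gamma}$ is uniformly bounded on bounded functions with spectrum in this annulus. Duhamel's formula then gives \eqref{block}.
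\end{proof}

\subsection{A maximal function along the flow}
Let $u\in L^2(I;H^1)$ be divergence free. By the theory of DiPerna and Lions \cite{DL}, bounded solutions of $\partial_tf+u\cdot\nabla f-\varepsilon\Delta f=h$ are unique and are given by Duhamel's formula. The argument is the same for $\varepsilon>0$, since $\Delta$ commutes with mollification. The evolution operators $\mathcal E_{t,t'}$, $t\ge t'$, are positive, are strongly continuous on $L^1$, and preserve constants and integrals. Put
$$\mathcal T_\sigma h(t)=\mathbf 1_{\{t-\sigma>t_0\}}\,\mathcal E_{t,t-\sigma}h(t-\sigma),\qquad \mathcal Mh=\sup_{\delta>0}\frac1\delta\int_0^\delta\mathcal T_\sigma|h|\,d\sigma .$$
The $\mathcal T_\sigma$ form a semigroup of contractions of both $L^1(Q)$ and $L^\infty(Q)$. The Hopf--Dunford--Schwartz theorem \cite[Theorem VIII.7.7]{DS} therefore gives
\begin{equation}\label{hds}
\|\mathcal Mh\|_r\le C\|h\|_r,\qquad\tfrac43\le r\le\infty,
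\end{equation}
with an absolute constant. Since $\sigma^{-3/4}$ is decreasing, we also have
\begin{equation}\label{dec}
\int_0^\delta\sigma^{-3/4}\mathcal T_\sigma|h|\,d\sigma\le4\delta^{1/4}\mathcal Mh .
\end{equation}

\subsection{Truncated norms}
We shall absorb terms which at first are only known to lie in $L^2$. For $2\le p\le\infty$ and $N\ge1$, let
$$\|f\|_{p,N}=\inf\{N\|f_1\|_2+\|f_2\|_p:\ f=f_1+f_2\}.$$
This norm is monotone in $|f|$ and finite on $L^2(Q)$, and $\sup_N\|f\|_{p,N}=\|f\|_p$ by Fatou's lemma. A sublinear operator with norm at most $C$ on $L^2$ and on $L^p$ has norm at most $C$ for $\|\cdot\|_{p,N}$.

For exponents close to $2$ we need sharper constants. For $0<\theta\le\frac12$ and $N\ge1$, let
$$\omega(z)=\Big(\frac z{1+z/N}\Big)^\theta,\qquad \Phi(z)=z^2\omega(z),\qquad \md f=\int_Q\Phi(|f|).$$
Then $\md f$ is finite on $L^2(Q)$ and increases to $\|f\|_{2+\theta}^{2+\theta}$ as $N\to\infty$. The function $\Phi$ is convex, and $0\le z\omega'(z)\le\theta\omega(z)$. Hence $c^2\Phi(z)\le\Phi(cz)\le c^3\Phi(z)$ for $c\ge1$, and
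\begin{gather}
z\omega(z)z'\le\eta\,\Phi(z)+\eta^{-2}\Phi(z')\qquad(z,z'\ge0,\ 0<\eta\le1),\label{young}\\
z\big(\omega(Z)-\omega(z)\big)\le\theta\,\omega(Z)\,z\log(Z/z)\le\theta Z\omega(Z)\qquad(0<z\le Z).\label{slow}
\end{gather}
For \eqref{young}, distinguish the cases $z'\le\eta z$ and $z'>\eta z$.

\begin{lemm}\label{near}
Let $\mathcal S$ be linear, with norm at most $1$ on $L^2(Q)$ and at most $K\ge1$ on $L^3(Q)$. If $\theta\le1/(8K)$, then $\md{\mathcal SG}\le(1+16K\theta)\md G$ for all $G\in L^2(Q)$.
\end{lemm}
\begin{proof}
Let $H=\mathcal SG$. For $r>0$ write $G^r=G\mathbf 1_{\{|G|>r\}}$ and $G_r=G-G^r$, and similarly for $H$. Pairing $H=\mathcal SG^r+\mathcal SG_r$ with $H^r$ gives
$$\|H^r\|_2^2\le\|G^r\|_2^2+2K\|H^r\|_{3/2}\|G_r\|_3\le\|G^r\|_2^2+2K\big(r^{1/2}\|H^r\|_{3/2}^{3/2}+r^{-1}\|G_r\|_3^3\big).$$
Integrate against $\omega'(r)\,dr$. Since $\int_0^zr^{1/2}\omega'\,dr\le2\theta z^{1/2}\omega(z)$ and $\int_z^\infty r^{-1}\omega'\,dr\le2\theta\omega(z)/z$, we obtain $\md H\le\md G+4K\theta(\md H+\md G)$. The claim follows.
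\end{proof}

\subsection{Hardy inequalities}
\begin{lemm}[\cite{M08,M13}]\label{hardy}
For every $k>0$, $\eta>0$, $\phi\in\mathcal H^1$ and $\psi\ge0$,
$$\Big(\int_B\frac{|\phi|}y\,dR\Big)^2\le\eta|\phi|_1^2+C_\eta\|\phi\|_{\LL}^2,\qquad m^2\le C\rho\Big(\rho+\int_B\psi_\infty\Big|\nabla_R\sqrt{\psi/\psi_\infty}\Big|^2dR\Big).$$
\end{lemm}
By the second inequality, solutions with bounded density and finite free energy dissipation have $m\in L^2_{t,x}$. This is why the solutions of \cite{M13} fall under Definition \ref{weak}.

\section{Linear problem and a priori estimates}
In Sections 4.1 and 4.2, $\psi$ solves the Fokker--Planck equation for a given $u$ in the sense of Definition \ref{weak}, and $I\subset(0,T)$. The momentum equation is not used. By density, \eqref{wf} extends to test functions depending on time. For $\ell>0$ we put
$$\chi(t)=\min\{1,(t-t_0)/\ell\}.$$
If $f$ depends on $R$ only through $y$, a direct computation gives
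\begin{equation}\label{gy}
\mathcal G_Af=4(1-y)\Big(f_{yy}+\frac kyf_y\Big)-2(d+R\cdot AR)f_y .
\end{equation}

\subsection{The stress is dominated by the velocity gradient}
\begin{lemm}\label{volt}
Let $0<\delta\le t<T$ and $1<\lambda<k+1$. Then, almost everywhere in $x$,
\begin{align}
m(t)&\le C\bar\rho\,\delta^{-1/2}+C\bar\rho^{1/2}\int_0^\delta\sigma^{-3/4}\,\mathcal E_{t,t-\sigma}\big[(1+|\nabla u|)m^{1/2}\big](t-\sigma)\,d\sigma,\label{v1}\\
m_\lambda(t)&\le C_\lambda\bar\rho\,\delta^{-\lambda/2}+C_\lambda\int_0^\delta\sigma^{-\lambda/2}\,\mathcal E_{t,t-\sigma}\big[(1+|\nabla u|)m\big](t-\sigma)\,d\sigma .\label{v2}
\end{align}
The constants depend only on $d$ and $k$, and on $\lambda$ where indicated.
\end{lemm}
\begin{proof}
For $1\le\lambda<k+1$ and $\sigma>0$, define
$$f(\sigma,y)=\frac1{\Gamma(\lambda/2)}\int_0^\infty\zeta^{\frac\lambda2-1}(1+16\sigma\zeta)^{-\frac{k+1}2}\exp\Big(-\frac{\zeta y^2}{1+16\sigma\zeta}\Big)d\zeta .$$
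This is a superposition of Gaussian solutions of the radial heat equation in dimension $k+1$. Hence
$$\partial_\sigma f=4\Big(f_{yy}+\frac kyf_y\Big).$$
The substitution $w=\sigma\zeta/(1+16\sigma\zeta)$ gives $f=\sigma^{-\lambda/2}F(y^2/\sigma)$, where
$$F(r)=\frac1{\Gamma(\lambda/2)}\int_0^{1/16}w^{\frac\lambda2-1}(1-16w)^{\frac{k-1-\lambda}2}e^{-wr}\,dw .$$
The integral converges because $\lambda<k+1$. We have $|F^{(j)}(r)|\le C(1+r)^{-\lambda/2-j}$ for $j\le2$, and $r^{\lambda/2}F(r)\to1$ as $r\to\infty$. Thus $f(\sigma,y)\to y^{-\lambda}$ as $\sigma\to0$, and
$$0<f\le C\sigma^{-\lambda/2},\qquad |f_{yy}|+|f_y|/y\le C(\sigma+y^2)^{-\lambda/2-1}.$$
By \eqref{gy},
\begin{equation}\label{err}
|\mathcal G_Af-\partial_\sigma f|\le C(1+|A|)\,y\,(\sigma+y^2)^{-\lambda/2-1}.
\end{equation}

Fix $\eta>0$ and let $G(t',x)=\int_Bf(t-t'+\eta,y)\psi(t',x,R)\,dR$ for $t-\delta\le t'\le t$. This function is bounded, and $G(t-\delta)\le C\bar\rho\delta^{-\lambda/2}$. By \eqref{wf},
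$$(\partial_{t'}+u\cdot\nabla-\varepsilon\Delta)G=\int_B(\mathcal G_{\nabla u}f-\partial_\sigma f)\psi\,dR .$$
We apply Duhamel's formula and \eqref{err}, and let $\eta\to0$ using Fatou's lemma. The result is
$$m_\lambda(t)\le C\bar\rho\delta^{-\lambda/2}+C\int_0^\delta\mathcal E_{t,t-\sigma}\Big[(1+|\nabla u|)\int_B\frac{y\,\psi\,dR}{(\sigma+y^2)^{\lambda/2+1}}\Big](t-\sigma)\,d\sigma .$$
The inner integral is at most $\sigma^{-\lambda/2}m$, which proves \eqref{v2}. For $\lambda=1$ we use instead $y(\sigma+y^2)^{-3/2}\le\sigma^{-3/4}y^{-1/2}$ and $\int_By^{-1/2}\psi\,dR\le(\bar\rho m)^{1/2}$. This proves \eqref{v1}.
\end{proof}

\begin{prop}\label{dom}
There is $C_1=C_1(d,k)$ such that, for all $2\le p\le\infty$ and $N\ge1$,
$$\|\chi\tau\|_{p,N}\le C_1\bar\rho\Big(\|\chi\nabla u\|_{p,N}+(1+\ell^{-1/2})\|1\|_p\Big).$$
The same inequality holds for the norms $\|\cdot\|_p$.
\end{prop}
\begin{proof}
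Let $\mu=\chi m/\bar\rho$ and $h=\chi(1+|\nabla u|)\mu^{1/2}$. If $0\le\sigma\le\delta\le\ell\chi(t)/2$, then $\chi(t-\sigma)\ge\chi(t)/2$. Multiplying \eqref{v1} by $\chi(t)/\bar\rho$ and using \eqref{dec}, we get
$$\mu\le C\chi\delta^{-1/2}+C\delta^{1/4}\chi^{-1/2}\mathcal Mh .$$
Almost everywhere in $Q$, this holds for all rational $\delta\le\ell\chi/2$, and hence for all such real $\delta$. The choice $\delta=\chi^2\min\{\ell/2,(\mathcal Mh)^{-4/3}\}$ yields
$$\mu\le C\ell^{-1/2}+C(\mathcal Mh)^{2/3}.$$
The operator $w\mapsto(\mathcal M|w|^{3/2})^{2/3}$ is sublinear by Minkowski's inequality. By \eqref{hds} it is bounded on $L^2$ and on $L^p$, with an absolute constant. Moreover $h^{2/3}\le\eta\mu+C_\eta\chi(1+|\nabla u|)$ for every $\eta>0$. Therefore
$$\|\mu\|_{p,N}\le C\ell^{-1/2}\|1\|_p+C\eta\|\mu\|_{p,N}+CC_\eta\big(\|1\|_p+\|\chi\nabla u\|_{p,N}\big).$$
The left side is finite because $m\in L^2$. Take $C\eta=\frac12$ and recall that $|\tau|\le2km$. The last assertion follows on letting $N\to\infty$.
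\end{proof}

\subsection{The sign of the work of the stress}
For large $\kappa$ we also use that the polymers dissipate energy.

\begin{lemm}\label{pass}
Let $k>1$ and $\theta\le\frac12\min\{1,k-1\}$. Put $z=\chi/y$ and $D=\frac\chi2(\nabla u+\nabla u^{\mathsf T})$. Then
$$\int_Q\int_B\Phi(z)\psi\le C(d,k)\bar\rho\,\md D+C',\qquad \int_Q\int_Bz\omega(z)\,(R\cdot DR)\,\psi\ge-C',$$
where $C'$ does not depend on $N$.
\end{lemm}
\begin{proof}
For $\eta>0$ let $z_\eta=\chi/(y+\eta)$ and $g=\chi^2\int_0^{z_\eta}\omega(r)\,dr/r\ge0$. Then
$$g_y=-\chi z_\eta\omega(z_\eta),\qquad g_{yy}+\frac kyg_y\le-(k-1-\theta)\Phi(z_\eta)\le-\frac{k-1}2\Phi(z_\eta),\qquad|\partial_tg|\le\frac{C'}y .$$
Since $y\Phi(z_\eta)\le z_\eta\omega(z_\eta)$, it follows from \eqref{gy} and \eqref{young} that
$$\mathcal G_{\nabla u}g\le-(k-1)\Phi(z_\eta)+2z_\eta\omega(z_\eta)\,R\cdot DR+C .$$
Use $g$ in \eqref{wf} and integrate over $Q$. As $g$ vanishes at $t_0$ and $m\in L^1$, we find
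$$(k-1)\int_Q\int_B\Phi(z_\eta)\psi\le2\int_Q\int_Bz_\eta\omega(z_\eta)(R\cdot DR)\psi+C' .$$
The first claim follows from \eqref{young} and Fatou's lemma as $\eta\to0$. The second follows by dominated convergence, because $\omega\le N^\theta$ and $m|D|\in L^1(Q)$.
\end{proof}

\subsection{Dependence of the stress on the velocity gradient}
For $A\in L^2(I)$ we consider the equation in $R$ alone,
\begin{equation}\label{hom}
\partial_t\psi=\dv_R[-A(t)R\psi+\psi_\infty\nabla_R(\psi/\psi_\infty)],
\end{equation}
with the no-flux condition. For data in $\LL$ it has a unique solution in $C(\overline I;\LL)\cap L^2(I;\mathcal H^1)$, and it preserves mass and positivity \cite{M08}.

\begin{lemm}\label{tv}
Let $|I|\le1$, and let $A,A'\in L^2(I)$ have $L^1(I)$ norms at most $1$. Let $\psi,\psi'\ge0$ be corresponding solutions of \eqref{hom}, of mass at most $\bar\rho$, with stresses $\tau,\tau'$. Then, with $C=C(d,k)$,
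$$\int_I|\tau-\tau'|\,dt\le C\bar\rho\int_I|A-A'|\,dt+C\|\psi(t_0)-\psi'(t_0)\|_{L^1(B)} .$$
\end{lemm}
\begin{proof}
By \eqref{gy}, $\mathcal G_Ay=4k/y+b$ with $b=-4k-2d-2R\cdot AR$. Testing \eqref{hom} with $y$ shows that every nonnegative solution satisfies
\begin{equation}\label{l1}
\int_Im\,dt\le C\|\psi(t_0)\|_{L^1(B)} .
\end{equation}
Apply this to the solutions issued from the positive and negative parts of $\psi(t_0)-\psi'(t_0)$. By linearity, we are reduced to the case where $\psi(t_0)=\psi'(t_0)$ is a probability density.

Extended by zero, $\psi$ is a narrowly continuous solution of the Fokker--Planck equation on $\mathbb R^d$ with drift $AR-\mathbf 1_B\nabla\mathcal U$. By \eqref{l1}, this drift is integrable against $\psi\,dR\,dt$. Under these conditions the superposition principle \cite[Theorem 2.5]{Tre} provides a weak solution of
$$dR=(AR-\mathbf 1_B\nabla\mathcal U(R))\,dt+\sqrt2\,dW$$
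whose law at time $t$ is $\psi(t)\,dR$. Its paths stay in $\overline B$, and lie in $B$ for almost every $t$. Let $R'$ be the analogous process for $\psi'$. By the Yamada--Watanabe construction \cite[Section 5.3.D]{KS}, we may realize $R$ and $R'$ on one space, with the same Brownian motion and the same initial value.

Since $\mathcal U$ is convex, $\frac d{dt}|R-R'|\le|A||R-R'|+|A-A'|$. Hence
$$|R-R'|\le\varpi:=e\int_I|A-A'|\,dt .$$
We may assume $\varpi>0$. Let $y=1-|R|^2$, $y'=1-|R'|^2$, $z=y-y'$ and $h=\varpi(y+y')$. It\^o's formula gives $dy=(4k/y+b)\,dt-2\sqrt2R\cdot dW$, and likewise for $y'$. Here $|b-b'|\le4\varpi|A|+2|A-A'|$. The quadratic variations of $z$ and $h$ grow at rates at most $8\varpi^2$ and $32\varpi^2$.

Let $V=(z^2+h^2+\eta^2)^{1/2}$. As a function of $(z,h)$, it has gradient bounded by $1$ and Hessian bounded by $1/h$. Since $z$ and $1/y-1/y'$ have opposite signs, the drift of $V$ is at most
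$$-4k\frac{|z|}V\Big|\frac1y-\frac1{y'}\Big|+C\varpi\Big(\frac1y+\frac1{y'}+1+|A|+|A'|\Big)+2|A-A'| .$$
Take expectations, use $V(t_0)\le2\varpi+\eta$ and \eqref{l1}, and let $\eta\to0$. With $V=(z^2+h^2)^{1/2}$ from now on, we obtain
$$\mathbb E\int_I\frac{|z|}V\Big|\frac1y-\frac1{y'}\Big|\,dt\le C\varpi .$$
On the other hand,
$$\Big(1-\frac{|z|}V\Big)\Big|\frac1y-\frac1{y'}\Big|\le\frac hV\,\frac{|z|}{yy'}\le\varpi\Big(\frac1y+\frac1{y'}\Big).$$
Therefore $\mathbb E\int_I|1/y-1/y'|\,dt\le C\varpi$. Since $|\tau-\tau'|\le2k\,\mathbb E\big(|1/y-1/y'|+2\varpi/y\big)$, the lemma follows from \eqref{l1}.
\end{proof}

\subsection{The Stokes system along trajectories}
Let $u$ be divergence free, with
\begin{equation}\label{window}
\int_I\|\nabla u\|_{L^\infty}dt\le1,\qquad |I|\,\|u\|_\infty^2\le\nu .
\end{equation}
Let $X(t,a)$, $a\in\mathbb R^d$, be its flow, with $X(t_0,a)=a$. It preserves Lebesgue measure and is bi-Lipschitz with constant $e$. For a periodic function $F$ we write
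$$F^a(t)=F(t,X(t,a)),\qquad [F]=\sup_{a\ne b}|a-b|^{-1/2}\int_I|F^a-F^b|\,dt .$$

\begin{lemm}\label{lag}
Let $F\in L^2(I;H^s)$. Under \eqref{window}, we have $[\nabla\mathcal VF]\le C(d)\,\nu^{-1}[F]$.
\end{lemm}
\begin{proof}
Let $w_j=\Delta_j\nabla\mathcal VF$. Since $K_j$ has mean zero, for every label $a$ we have
$$w_j(t,x)=\int_{t_0}^t\int_{\mathbb R^d}K_j\big(t-t',x-X(t',b)\big)\big(F^b-F^a\big)(t')\,db\,dt' .$$
Suppose that $|x-X(t,a)|\le e2^{-j}$. By \eqref{window}, $|X(t,a)-X(t',a)|\le\sqrt{\nu(t-t')}$. Hence
$$1+2^j|a-b|\le C\big(1+2^j\sqrt{\nu(t-t')}\big)\big(1+2^j|x-X(t',b)|\big).$$
The first factor on the right is absorbed by the exponential in \eqref{Kj}. It follows that
$$|w_j(t,x)|+2^{-j}|\nabla w_j(t,x)|\le\Theta_j(t,a):=C\int_{t_0}^t4^je^{-c\nu4^j(t-t')}\int_{\mathbb R^d}\frac{2^{jd}\,|F^b-F^a|(t')}{(1+2^j|a-b|)^{d+1}}\,db\,dt' .$$
By Fubini's theorem, $\int_I\Theta_j(t,a)\,dt\le C\nu^{-1}2^{-j/2}[F]$. Now fix $a\neq a'$. We use the bound on $\nabla w_j$ when $2^j|a-a'|\le1$, and the bound on $w_j$ otherwise. This gives
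$$\int_I|w_j^a-w_j^{a'}|\,dt\le C\nu^{-1}[F]\,2^{-j/2}\min\{1,2^j|a-a'|\}.$$
Summing over $j$ proves the lemma.
\end{proof}

\section{Local well-posedness}
The local theory is that of Masmoudi \cite{M08}, since the terms added in \eqref{gen} have a good sign. We give the estimates because we need two continuation criteria.

\begin{prop}\label{lwp}
Let $\gamma,\varepsilon\ge0$ and assume \eqref{data}. Then \eqref{gen} has a unique maximal strong solution. It satisfies $\psi\ge0$ and
\begin{equation}\label{free}
\sup_{t<T^*}\|u\|_{L^2}^2+\int_0^{T^*}\Big(\|\nabla u\|_{L^2}^2+\int_{\T^d\times B}\psi_\infty\big|\nabla_R\sqrt{\psi/\psi_\infty}\big|^2\Big)dt<\infty .
\end{equation}
If $T^*<\infty$, then neither of the following holds for any $t_0<T^*$:

(a) $\nabla u\in L^2(t_0,T^*;L^\infty)$;

(b) $\varepsilon>0$ and, on $(t_0,T^*)\times\T^d$, $u$ is bounded and $\nabla u\in L^p$ for some $d+2<p<\infty$.
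\end{prop}
\begin{proof}
In this proof, $\|\cdot\|_s$ is the norm of $H^s$ or of $H^s(\LL)$, and $\mathcal D_s=\sum_{|\alpha|\le s}\int|\partial_x^\alpha\psi|_1^2dx$. Let $K\geq1$ be an upper bound for $\|\psi\|_{L^\infty_x(\LL)}$. Apply $\partial_x^\alpha$, $|\alpha|\le s$, to the equation for $\psi$. The drag term and the transport commutator are sums of products $\partial^\beta\nabla u\,\partial^{\beta'}\psi$ with $|\beta|+|\beta'|\le s$. By the Gagliardo--Nirenberg inequalities, their $L^2_x(\LL)$ norms are at most $C(\|\nabla u\|_{L^\infty}\|\psi\|_s+K\|\nabla u\|_s)$. Using $\Lambda_\gamma\ge-\Delta$ and Lemma \ref{hardy}, we obtain
\begin{align}
\frac d{dt}\|\psi\|_s^2+\mathcal D_s&\le C(1+\|\nabla u\|_{L^\infty}^2)\|\psi\|_s^2+CK^2\|\nabla u\|_s^2,\label{e1}\\
\frac d{dt}\|u\|_s^2+\nu\|\nabla u\|_s^2&\le C\|\nabla u\|_{L^\infty}\|u\|_s^2+\eta\mathcal D_s+C_\eta\|\psi\|_s^2 .\label{e2}
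\end{align}
Take $M=2CK^2/\nu$ and $\eta=1/(2M)$. Then $E=M\|u\|_s^2+\|\psi\|_s^2$ satisfies
\begin{equation}\label{e3}
\frac{dE}{dt}+\frac{M\nu}2\|\nabla u\|_s^2+\frac12\mathcal D_s\le C_K(1+\|\nabla u\|_{L^\infty}^2)E .
\end{equation}

Since $s-1>d/2$, the norm $\|\psi\|_{s-1}$ controls $\|\psi\|_{L^\infty_x(\LL)}$. The estimate \eqref{e1} at the level $s-1$ therefore gives $\frac d{dt}\|\psi\|_{s-1}^2\le C(1+\|u\|_s^2)\|\psi\|_{s-1}^2$. Together with \eqref{e3}, this bounds the solution on a time interval which depends only on the $H^s$ norms of the data. These bounds also hold for Galerkin approximations. One passes to the limit using the strong compactness of the velocities, because $\psi$ enters all terms linearly. The same estimate for differences, at the $L^2$ level, gives uniqueness. Time continuity, positivity, and the decay of the free energy $\frac12\|u\|_{L^2}^2+\int\psi\log(\psi/\psi_\infty)$, which yields \eqref{free}, are obtained as in \cite{M08,M13}.

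The function $\phi(t,x)=\|\psi(t,x,\cdot)\|_{\LL}^2$ satisfies
\begin{equation}\label{sub}
(\partial_t+u\cdot\nabla-\varepsilon\Delta)\phi\le C|\nabla u|^2\phi .
\end{equation}
Under (a), the maximum principle provides a bound $K$ up to $T^*$. Then \eqref{e3} bounds $E$, and the solution can be continued.

Assume (b). Nash's estimate \cite{Nash} holds uniformly over divergence free drifts. It gives $\|\mathcal E_{t,t'}\|_{L^{p/2}\to L^\infty}\le C_\varepsilon(t-t')^{-d/p}$ for $t-t'\le1$. Thus \eqref{sub} implies
$$\|\phi(t)\|_{L^\infty}\le\|\phi(t_0)\|_{L^\infty}+C\int_{t_0}^t(t-t')^{-d/p}\|\nabla u\|_{L^p}^2\|\phi\|_{L^\infty}dt' .$$
Since $p>d+2$, H\"older's inequality bounds $\phi$ up to $T^*$, after moving $t_0$ close to $T^*$. Next, with $\frac1r=\frac12-\frac1p$, we have
\begin{gather*}
\|u\otimes u\|_s\le C\|u\|_{L^\infty}\|u\|_s,\qquad\|u\psi\|_s\le C(\|u\|_{L^\infty}\|\psi\|_s+K\|u\|_s),\\
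\|\nabla u\,\psi\|_s\le C(\|\nabla u\|_{L^p}\|\psi\|_{W^{s,r}(\LL)}+K\|\nabla u\|_s),\qquad \|\psi\|_{W^{s,r}(\LL)}\le C\|\psi\|_s^{1-d/p}\|\psi\|_{s+1}^{d/p}.
\end{gather*}
Write the transport terms in divergence form, and absorb $\|\nabla_x\psi\|_s^2$ by the diffusion. We recover \eqref{e3}, with $\|\nabla u\|_{L^\infty}^2$ replaced by $\|u\|_{L^\infty}^2+\|\nabla u\|_{L^p}^{2p/(p-d)}$. This is integrable in time because $2p/(p-d)\le p$. The solution can again be continued.
\end{proof}

By \eqref{free} and Lemma \ref{hardy}, a strong solution with $\gamma=0$ and $T^*<\infty$ is a weak solution on the whole interval $(0,T^*)$.

\section{Regularity of weak solutions}
\textbf{Proof of Theorem \ref{thA}.} For $d=2$, Ladyzhenskaya's inequality gives $u\in L^4_{t,x}$, so that $u\in L^{d+2}_{t,x}$ in all cases. We work on an arbitrary interval $I\subset(0,T)$ of sufficiently small length. The conclusions will hold on $(t_0+\ell,t_1)$ for every $\ell>0$, and finitely many such intervals cover $(\delta,T)$. Throughout, $C'$ denotes constants which may depend on the solution and on all parameters except $N$.

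Let $v=\chi u$ and $H=\nabla\Delta^{-1}u+(\nabla\Delta^{-1}u)^{\mathsf T}$, so that $\dv H=u$ and $H\in L^{d+2}$. The symmetric tensor $F=\chi\tau+\chi'H-u\otimes v$ belongs to $L^2(Q)$, and the momentum equation says that $v=\mathcal VF$. Hence
\begin{equation}\label{F}
F=\chi\tau+\chi'H-\mathcal NF,\qquad \mathcal NF=u\otimes\mathcal VF .
\end{equation}
By Lemma \ref{stokes}(ii), the norm of $\mathcal N$ on $L^q(Q)$ is at most $C(d,q,\nu)\|u\|_{d+2}$ for $2\le q<d+2$. It is therefore as small as we wish when $|I|$ is small.

\medskip
\emph{Proof of (2).} By Proposition \ref{dom} and Lemma \ref{stokes}(i), for $2\le q\le p$,
$$\|\chi\tau\|_{q,N}\le C_1\bar\rho\|\nabla\mathcal VF\|_{q,N}+C'\le C_2\,p\,\kappa\|F\|_{q,N}+C',\qquad C_2=C_2(d,k).$$
We set $c_0=1/(4C_2)$, so that $C_2p\kappa\le\frac14$.

First choose $q\in(2,d+2)$ with $q^*=2p$. Take $I$ so short that $\mathcal N$ has norm at most $\frac12$ on $L^2$ and on $L^q$. Then \eqref{F} gives $\|F\|_{q,N}\le\frac34\|F\|_{q,N}+C'$. Letting $N\to\infty$, we find $F\in L^q$, and so $v\in L^{2p}$. Thus $u\in L^{2p}((\delta',T)\times\T^d)$ for every $\delta'>0$.

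Now take $t_0>0$. Then $\chi'H-u\otimes v\in L^p(Q)$, and therefore $\|F\|_{p,N}\le\frac14\|F\|_{p,N}+C'$. Hence $F$ and $\chi\tau$ belong to $L^p(Q)$. Parts (i) and (iii) of Lemma \ref{stokes} finish the proof of (2).

\medskip
\emph{Proof of (1).} Let $D=\frac12(\nabla v+\nabla v^{\mathsf T})$ and $z=\chi/y$. Here $C$ depends only on $d,k,\nu,\bar\rho$, and $\theta$ is small in terms of these. By Lemma \ref{pass} and Jensen's inequality,
\begin{equation}\label{m1}
\md{\chi\tau}+\int_Q\int_B\Phi(z)\psi\le C\md D+C' .
\end{equation}
Take $I$ so short that $\mathcal N$ has norm at most $\eta\le1$ on $L^2$ and on $L^3$. Lemma \ref{near}, applied to $\mathcal N/\eta$, gives $\md{\mathcal NF}\le3\eta^2\md F$. Put $F'=F-\chi\tau$ and $Z=|D|+|F|$. For small $\eta$, we deduce from \eqref{F} and \eqref{m1} that
\begin{equation}\label{m2}
\md Z\le C\md D+C',\qquad\md{F'}\le C\eta^2\md D+C' .
\end{equation}
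By \eqref{young}, we can then fix $\eta$ so small that
\begin{equation}\label{m3}
\int_Q\omega(Z)|D||F'|\le\frac\nu2\md D+C' .
\end{equation}

Next, \eqref{slow} and $|D|\le Z$ imply $z|D|\,|\omega(Z)-\omega(z)|\le\theta(\Phi(Z)+\Phi(z))$. Combining this with the second inequality of Lemma \ref{pass}, \eqref{m1} and \eqref{m2}, we get
\begin{equation}\label{m4}
\int_Q\omega(Z)\,D:\chi\tau=2k\int_Q\int_Bz\omega(Z)(R\cdot DR)\psi\ge-C\theta\md D-C' .
\end{equation}
Also by \eqref{slow}, $\omega(Z)|D|^2\le\Phi(|D|)+\theta\Phi(Z)$. For $M\ge1$ we have $\Phi(|D-F/M|)\le\omega(Z)|D-F/M|^2$. Expanding the square and using \eqref{m2}--\eqref{m4}, we obtain
\begin{equation}\label{m5}
\md{D-F/M}\le\Big(1+\frac\nu M+\frac C{M^2}+C\theta\Big)\md D+C' .
\end{equation}

Finally, $\Delta v=2\dv D$, so that $v$ also solves
$$\partial_tv-(\nu+M/2)\Delta v=\mathbb P\dv G,\qquad G=F-MD,\qquad v(t_0)=0 .$$
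For this Stokes system, the map sending a symmetric tensor $G$ to $(2\nu+M)D$ is a contraction of $L^2(Q)$, by the energy identity. By Lemma \ref{stokes}(i), its norm on $L^3(Q)$ is bounded in terms of $d$. Lemma \ref{near} gives
$$\Big(1+\frac{4\nu}M\Big)\md D\le\md{(1+2\nu/M)D}\le(1+C\theta)\md{D-F/M}.$$
Insert \eqref{m5}. Choose $M$ with $C/M\le\nu$, and then $\theta$ so small that $(1+C\theta)(1+2\nu/M+C\theta)<1+4\nu/M$. We obtain $\md D\le C'$ for all $N$. By \eqref{m1} and \eqref{m2}, $\chi\tau$ and $F$ belong to $L^{2+\theta}(Q)$. So does $\nabla v$, by Lemma \ref{stokes}(i). \qed

\section{Blow-up criterion}
\textbf{Proof of Theorem \ref{thB}.} Suppose that $T^*<\infty$, that $\nabla u\in L^1(0,T^*;L^\infty)$, and that $u\in L^{d+2}((0,T^*)\times\T^d)$. For $d=2$ the last condition follows from \eqref{free}. Let $p=40d$ and $c_1\le c_0/p$. By Theorem \ref{thA}(2), on $(T^*/2,T^*)\times\T^d$ the velocity is bounded and uniformly H\"older continuous, and $\nabla u,\tau\in L^p$.

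Choose $t_0\in(T^*/2,T^*)$ such that $T^*-t_0\le1$ and \eqref{window} holds on $(t_0,T^*)$. Let $I=(t_0,t_1)$ with $t_1<T^*$, and use the notations of Section 4.4. Below, $C_0$ and the exponents $\beta>0$ do not depend on $t_1$.

\medskip
\emph{Step 1: H\"older continuity in $L^1_t$.} For each $a$, the function $\psi^a(t)=\psi(t,X(t,a),\cdot)$ solves \eqref{hom} with $A=(\nabla u)^a$. Since $\psi(t_0)\in C^1(\T^d;\LL)$, Lemma \ref{tv} gives
$$[\tau]\le C\bar\rho\,[\nabla u]+C_0 .$$
We have $u=e^{\nu(t-t_0)\Delta}u(t_0)+\mathcal V(\tau-u\otimes u)$. The gradient of the first term is bounded in $L^1(I;C^{1/2})$, and $[u\otimes u]\le C_0$ by \eqref{window}. Lemma \ref{lag} therefore yields
$$[\nabla u]\le C_0+C\nu^{-1}[\tau]\le C_0+C(d,k)\,\kappa\,[\nabla u].$$
The left side is finite because $\nabla u\in L^2(I;H^s)$. If $c_1$ is small enough, we conclude that $[\nabla u]+[\tau]\le C_0$.

\medskip
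\emph{Step 2: H\"older continuity in $L^6_t$.} Let $F$ be $\nabla u$ or $\tau$. As the flow preserves measure, $a\mapsto F^a$ is bounded in $L^p(\T^d;L^p(I))$. Define $\vartheta$ by $\frac16=\vartheta+\frac{1-\vartheta}p$, so that $\vartheta\ge\frac1{10}$. Interpolating in time with Step 1, we find
$$\big\|\,\|F^{a+h}-F^a\|_{L^6(I)}\big\|_{L^p_a}\le C_0|h|^{\vartheta/2}\le C_0|h|^{1/20}\qquad(|h|\le1).$$
The embedding $B^{1/20}_{p,\infty}\subset C^{1/20-d/p}=C^{1/40}$ holds for functions with values in a Banach space. Hence
\begin{equation}\label{l6}
\|F^a\|_{L^6(I)}\le C_0,\qquad\|F^a-F^b\|_{L^6(I)}\le C_0|a-b|^{1/40}.
\end{equation}
We may now let $t_1\to T^*$. Since $m=\rho+\operatorname{tr}\tau/2k$, we also have $\|m^a\|_{L^6(I)}\le C_0$.

\medskip
\emph{Step 3: H\"older continuity uniformly in time.} Let $\lambda=1+\frac14\min\{k,1\}$ and $t_2=(t_0+T^*)/2$. We apply \eqref{v2} with $\delta=t_2-t_0$. Since $\varepsilon=0$, the operators $\mathcal E_{t,t'}$ simply follow the trajectories. The function $(1+|(\nabla u)^a|)m^a$ is bounded in $L^3(I)$, and $\sigma^{-\lambda/2}\in L^{3/2}(0,1)$. Therefore $m_\lambda\le C_0$ on $[t_2,T^*)\times\T^d$.

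By \eqref{sub} and \eqref{l6}, $\|\psi^a(t)\|_{\LL}\le C_0$. The difference $\phi=\psi^a-\psi^b$ satisfies
$$\frac d{dt}\|\phi\|_{\LL}^2\le C|(\nabla u)^a|^2\|\phi\|_{\LL}^2+C|(\nabla u)^a-(\nabla u)^b|^2\|\psi^b\|_{\LL}^2 .$$
It follows that $\|\phi\|_{L^1(B)}\le\|\phi\|_{\LL}\le C_0|a-b|^{1/40}$. By H\"older's inequality in $R$, for $t\ge t_2$,
$$|\tau^a-\tau^b|\le2k\,\|\phi\|_{L^1(B)}^{1-1/\lambda}\,(m_\lambda^a+m_\lambda^b)^{1/\lambda}\le C_0|a-b|^\beta .$$
The flow is bi-Lipschitz, so $\tau-u\otimes u\in L^\infty(t_2,T^*;C^\beta)$ for some $\beta\in(0,\frac12]$. Summing \eqref{block} over $j$, with $\gamma=0$ and initial time $t_2$, shows that $\nabla u$ is bounded on $(t_2,T^*)\times\T^d$. This contradicts Proposition \ref{lwp}(a). \qed

\section{Global existence for large data}
\textbf{Proof of Theorem \ref{thC}.} By \eqref{free}, $E_0=\sup_{t<T^*}\|u(t)\|_{L^2}$ is finite. Fix $0<\ell<\min\{1,T^*\}$. For $\ell\le T<T^*$, let
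$$S(T)=\|\nabla u\|_{L^\infty((0,T)\times\T^2)}<\infty .$$
Proposition \ref{dom}, with $I=(0,T)$ and $p=\infty$, gives
\begin{equation}\label{ti}
\|\tau\|_{L^\infty((\ell,T)\times\T^2)}\le C_1\bar\rho\,\big(S(T)+1+\ell^{-1/2}\big).
\end{equation}
In two dimensions we also have $\|u\|_{L^\infty}^2\le C\|u\|_{L^2}\|\nabla u\|_{L^\infty}\le CE_0S(T)$.

Let $J\ge1$ and $\ell\le t\le T$. By Bernstein's inequality, $\sum_{j\le J}\|\Delta_j\nabla u(t)\|_{L^\infty}\le C4^JE_0$. For $j>J$ we use \eqref{block} with $\beta=0$, $F=\tau-u\otimes u$ and initial time $\ell$. Since $\sum_j\|\Delta_j\nabla u(\ell)\|_{L^\infty}\le C\|u(\ell)\|_{H^s}$, we obtain
$$S(T)\le S(\ell)+C\|u(\ell)\|_{H^s}+C4^JE_0+\frac C\nu\Big(\sum_{j>J}j^{-\gamma}\Big)\Big((\bar\rho+E_0)S(T)+\bar\rho(1+\ell^{-1/2})\Big).$$
The series converges because $\gamma>1$. We can therefore choose $J$, independently of $T$, so that the coefficient of $S(T)$ on the right is at most $\frac12$. Then $S(T)$ is bounded independently of $T$. Proposition \ref{lwp}(a) gives $T^*=\infty$, and \eqref{ti} gives the bound on $\tau$. \qed

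\medskip
\noindent\textbf{Proof of Theorem \ref{thD}.} Suppose that $T^*<\infty$ and $u\in L^{d+2}((0,T^*)\times\T^d)$. For $d=2$ the second condition follows from \eqref{free}. Theorem \ref{thA}(2) with $p=d+3$ shows that, on $(T^*/2,T^*)\times\T^d$, the velocity is bounded and $\nabla u\in L^{d+3}$. This contradicts Proposition \ref{lwp}(b). \qed

\end{document}
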